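\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{T1}{Theorem~\ref{thm:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{On the sharp packing dimension bound for unions of $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 28A80, 94A17}

\begin{document}

\begin{abstract}
We determine, for all $n$ and $k$, the least possible packing dimension of a union of $k$-planes in $\R^n$ in terms of the packing dimension of the family. The answer differs from the Hausdorff dimension bound conjectured by H\'era and proved by Zahl and Gan, and it is unchanged if one keeps only a subset of full Hausdorff dimension of each plane. More generally, we prove a bound for unions of $s$-dimensional subsets of $k$-planes which improves a theorem of Fiedler wherever that theorem is nontrivial and not already sharp. The main tool is an entropy inequality that allows local incidence estimates to be added over scales and over coordinates.
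\end{abstract}
\maketitle

\section{Introduction}

A large family of planes should have a large union, even if only part of each plane is kept. One way to make this quantitative is the following.

\medskip
\noindent\textbf{Question:} Let $\cP$ be a $t$-dimensional family of affine $k$-planes in $\R^n$, and choose in each $P\in\cP$ a set $P'$ of Hausdorff dimension at least $s$. What is the least possible dimension of
\[
F=\bigcup_{P\in\cP}P'\,?
\]

When $\cP$ and $F$ are both measured by Hausdorff dimension, the answer is known in several cases.
\begin{itemize}
\item For lines in the plane it is $\min\{s+t,\frac{3s+t}{2},s+1\}$, by work of Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW}.
\item For hyperplanes it was found by Cs\"ornyei and Stull \cite{CS} when $s>n-2$, and by Nie \cite{Nie} for all $s$.
\item For entire $k$-planes, write $t=(k+1)d+\eta$ with $d$ an integer and $0\le\eta\le k+1$. The answer is then $k+d+\min\{1,\eta\}$. This was conjectured by H\'era \cite{Hera}, following Oberlin \cite{Oberlin}, and proved by Zahl \cite{Zahl} for lines and by Gan \cite{Gan} in general.
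\end{itemize}
Here we measure $\cP$ and $F$ by packing dimension.

\subsection{Unions of $s$-dimensional subsets}

Let $\mathcal{A}(n,k)$ be the space of affine $k$-planes in $\R^n$. Throughout, $1\le k<n$, $0<s\le k$, and
\[
m=n-k,\qquad j=\lceil s\rceil,\qquad \tau=\frac{t-(k-j)m}{j+1}.
\]
Fiedler \cite[Theorem 1]{Fiedler} proved that $\dim_P F\ge s+\tau$ whenever $\dim_P\cP=t$, which is the packing dimension version of a bound from \cite{Hera}. Since $\dim_PF\ge s$ trivially, the range of interest is $\tau\ge0$. For $0<\gamma<1$ define
\[
G_\gamma(d+a)=d+\frac{a}{1-\gamma+\gamma a}\qquad(d=0,1,2,\dots,\quad 0\le a\le1).
\]
This is an increasing homeomorphism of $[0,\infty)$. It fixes the integers, and $G_\gamma(\tau)>\tau$ for all other $\tau$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\cP\subseteq\mathcal{A}(n,k)$ satisfy $\dim_P\cP=t>0$, and let $F\subseteq\R^n$ meet every member of $\cP$ in a set of Hausdorff dimension at least $s$. If $\tau\ge0$, then
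\[
\dim_P F\ge s+G_{s/(k+1)}(\tau).
\]
\end{thm}

No measurability is assumed. Theorem \ref{thm:main} is strictly stronger than Fiedler's bound unless $\tau$ is an integer, and in that case his bound is attained (see Theorem \ref{thm:example}). For lines in the plane, it raises the bound $s+t/2$ to $s+2t/(4-2s+st)$.

The hypothesis on the sets $P'$ has to involve Hausdorff dimension. If they are only assumed to have packing dimension $s$, then already for lines the sharp bound drops to $\max\{s,t/2\}$, as Fraser showed \cite{Fraser}; see \cite[Theorem 2]{Fiedler} for $k$-planes.

\subsection{Results for subsets of full dimension}

When $s=k$, Theorem \ref{thm:main} answers the question completely.

\begin{thm}\label{thm:sharp}
Let $0<t\le(k+1)(n-k)$, and write $t=(k+1)d+\eta$ with $d\ge0$ an integer and $0\le\eta\le k+1$. If $F$ meets every member of a family $\cP\subseteq\mathcal{A}(n,k)$ of packing dimension $t$ in a set of Hausdorff dimension $k$, then
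\[
\dim_P F\ge k+d+\frac{(k+1)\eta}{k\eta+k+1}.
\]
For all $n$, $k$ and $t$, equality holds for the union of some compact family of $k$-planes.
\end{thm}

The last term lies strictly between $\eta/(k+1)$ and $\min\{1,\eta\}$ when $0<\eta<k+1$. So the literal packing dimension analog of H\'era's conjecture, a problem pointed out in \cite{Fiedler}, is false for every such $\eta$, and Theorem \ref{thm:sharp} is its correct form.

The closest earlier result is \cite[Theorem 6]{Fiedler}, which builds on \cite{BF} and gives the lower bound in Theorem \ref{thm:sharp} for hyperplanes. Its sharpness was left open there. In that case the formula matches the bound of Falconer and Howroyd \cite{FH} for the packing dimension of typical projections of $\R^n$ onto lines. In codimension at least two, the best previous bound we know of is $k+t/(k+1)$, from \cite{Fiedler}.

\subsection{Examples}

The equality in Theorem \ref{thm:sharp} comes from the next theorem. The construction is modeled on the familiar sets whose packing dimension drops under all projections \cite{Jarvenpaa,FH}.

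\begin{thm}\label{thm:example}
Whenever $0\le\tau\le m$, there are a compact family $\cP\subseteq\mathcal{A}(n,k)$ of packing dimension $t$ and subsets $P'\subseteq P$ of Hausdorff dimension $s$ whose union $F$ satisfies
\[
\dim_P F\le s+G_{j/(j+1)}(\tau).
\]
If $s=k$, one can take $P'=P$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:example} agree exactly when $s=k$ or $\tau$ is an integer. We do not determine the minimum in the remaining cases. One might guess that it is always the value in Theorem \ref{thm:example}, but this is false.

\begin{prop}\label{prop:small}
Let $s,a>0$ and $s+a\le1$. There are a family of lines in $\R^2$ of packing dimension $2a$ and a set $F$, meeting each of them in Hausdorff dimension at least $s$, such that
\[
\dim_P F\le s+a+\frac{s}{s+a}.
\]
\end{prop}

Thus, for fixed $t\in(0,2)$, the best possible gain over $s+t/2$ in the plane has order $s$ as $s\to0$. This is the order that Theorem \ref{thm:main} provides.

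\subsection{Overview of the paper}

The hypothesis on $\cP$ gives information only at a sparse sequence of scales $2^{-N}$, and a count at those scales cannot beat $s+\tau$. We instead count $F$ at a finer scale $2^{-RN}$, where $R>1$ is chosen at the outset. Passing to a finer scale is also the strategy for hyperplanes in \cite{Fiedler}. The difficulty in higher codimension is that the fine digits of one defining equation of a plane may encode the other equations, so the hyperplane estimate cannot simply be applied once for each equation.

Section 2 sets up the entropy formalism and states our one substantial outside input, the discretized Furstenberg estimate of Ren and Wang. Section 3 studies a random incident pair of a plane and a point through a two-parameter family of boxes. These are analogs of the phase space rectangles of Cohen, Pohoata and Zakharov \cite{CPZ}. Two ideas in that section carry the proof.
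\begin{itemize}
\item Lemma \ref{lem:levels} shows that local amounts of mutual information can be added, even when they come from boxes that are not nested, with a different box for each scale and each equation. It is proved by conditional resampling, as in the copy trick of Zhang and Yeung \cite{ZY}.
\item Lemma \ref{lem:geometric} gives differential inequalities inside a typical small box by slicing down to the plane. Slicing reductions also appear in \cite{CS} and, over prime fields, in \cite{Gan2}. Ours rests on a form of Furstenberg's dimension conservation \cite{Furstenberg}.
\end{itemize}
In Section 4 we integrate these inequalities along a path and prove Theorem \ref{thm:main}. Section 5 contains the examples and the proof of Theorem \ref{thm:sharp}.

\section{Preliminaries}

Logarithms have base $2$, and $N$ tends to infinity along a sequence of integers. For $v\in\R$ and $r\ge0$, let $v_r$ be the largest multiple of $2^{-\lfloor rN\rfloor}$ not exceeding $v$. We call this $v$ \emph{at precision} $r$, and apply it entrywise to vectors and matrices. Coordinates are indexed by superscripts.

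Let $\Omega_N$ be finite sets with $\log\#\Omega_N=O(N)$, carrying the uniform probability measure. A \emph{variable} is a sequence of functions on the sets $\Omega_N$. We write $\sH$ and $\sI$ for Shannon entropy and mutual information, and
\[
H=\lim_{N\to\infty}\sH/N,\qquad I=\lim_{N\to\infty}\sI/N.
\]
We say that $V$ \emph{determines} $U$ if each value of $V$ is compatible with boundedly many values of $U$, so that $\sH(U\mid V)=O(1)$. Two variables are \emph{equivalent} if each determines the other. Besides the chain rule, we use its consequence that conditioning on a function of $U$ or of $V$ cannot increase $\sI(U;V)$. Entropies of truncations of bounded variables are Lipschitz in the precisions, so they exist for all real precisions once they exist for rational ones.

A variable is \emph{uniform} if its nonempty fibers have the same size up to a factor $2^{o(N)}$. If $V$ and $(U,V)$ are uniform, then $U$ takes $2^{H(U\mid V)N+o(N)}$ values on every nonempty fiber of $V$. The next lemma is standard.

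\begin{lem}\label{lem:uniform}
Given countably many variables, we can pass to a subsequence and to subsets of the $\Omega_N$ of relative size $2^{-o(N)}$ so that every one of the variables is uniform and its entropy $H$ exists.
\end{lem}

\begin{proof}
Consider the first $K$ variables and put $\lambda=(1+\log\#\Omega_N)^{-K}$. On some subset of relative size at least $\lambda$, the size of the original fiber through a point is constant up to a factor $2$, for each of these variables. Repeatedly delete from this subset any fiber that retains less than a proportion $\lambda/(2K)$ of its original size. At most $\lambda\#\Omega_N/2$ points are deleted, and the surviving fibers of each variable have the same size up to a factor $4K/\lambda$. Let $K\to\infty$ slowly and take a diagonal subsequence.
\end{proof}

A nonempty family $\mathcal Q$ of dyadic $\delta$-squares in $[0,1)^2$ is a \emph{$(\delta,\alpha,C)$-set} if each dyadic square of side $\Delta\in[\delta,1]$ contains at most $C\Delta^\alpha\#\mathcal Q$ of them. We identify a nonvertical line with the pair formed by its slope and intercept.

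\begin{thm}[Ren--Wang {\cite[Theorem 4.1]{RW}}]\label{thm:RW}
Given $\alpha\in(0,1]$, $\rho\in(0,2]$ and $\ve>0$, there is $\ve'>0$ such that the following holds for all small dyadic $\delta$. Let $\mathcal Q$ be a $(\delta,\rho,\delta^{-\ve'})$-set. For each $Q\in\mathcal Q$, let $\mathcal T(Q)$ be a $(\delta,\alpha,\delta^{-\ve'})$-set of $K$ parameter squares, each containing a line that meets $Q$. Then
\[
\#\bigcup_{Q\in\mathcal Q}\mathcal T(Q)\ge K\delta^{-\min\{\rho,\frac{\alpha+\rho}{2},1\}+\ve}.
\]
\end{thm}

We need it in the following symmetric form.

\begin{lem}\label{lem:planar}
Let $\alpha,\sigma\in(0,1]$, and let $h\to0$ along a sequence of positive rationals. For each $h$, suppose we are given a variable $C$, a line $\ell\in[0,1)^2$ and a point $\zeta\in[0,1)^2$ on $\ell$. Assume that all tuples formed from $C$ and truncations of $\ell$ and $\zeta$ at rational precisions are uniform, and that their entropies exist. If, uniformly for $0\le w\le h$,
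\[
H(\ell_w\mid\zeta_h,C)\ge\alpha w-o(h),\qquad
H(\zeta_w\mid\ell_h,C)\ge\sigma w-o(h),
\]
then $I(\zeta_h;\ell_h\mid C)\ge\min\{1,\alpha+\sigma\}h-o(h)$.
\end{lem}

\begin{proof}
Let $\theta$ be the largest number in $[0,1]$ such that
$I(\zeta_{\lambda h};\ell_{\lambda h}\mid C)\ge\theta\lambda h-o(h)$
for every fixed rational $\lambda\in(0,1]$. By monotonicity in $\lambda$, uniformly for $w\le h$ we have
\[
H(\zeta_w\mid C)=I(\zeta_w;\ell_w\mid C)+H(\zeta_w\mid\ell_w,C)\ge(\theta+\sigma)w-o(h).
\]
Fix $\lambda$, put $w=\lambda h$ and $\delta=2^{-\lfloor wN\rfloor}$, and restrict to a fiber of $C$. Let $\mathcal Q$ be the set of values of $\zeta_w$, and let $\mathcal T(Q)$ be the set of values of $\ell_w$ that occur together with $Q$. Discard members so that the $\mathcal T(Q)$ have a common size $K=2^{H(\ell_w\mid\zeta_w,C)N+o(N)}$.

Given $\ve'>0$, take $h$ small and then $N$ large. Uniformity, applied on a sufficiently fine finite grid of precisions in $[0,w]$, shows that $\mathcal Q$ is a $(\delta,\theta+\sigma,\delta^{-\ve'})$-set and that each $\mathcal T(Q)$ is a $(\delta,\alpha,\delta^{-\ve'})$-set. Theorem \ref{thm:RW} gives
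\[
H(\ell_w\mid C)-H(\ell_w\mid\zeta_w,C)\ge
\min\{\theta+\sigma,\tfrac{\alpha+\theta+\sigma}{2},1\}\,w-o(h).
\]
Hence $\theta\ge\min\{\theta+\sigma,\frac{\alpha+\theta+\sigma}{2},1\}$, which forces $\theta\ge\min\{1,\alpha+\sigma\}$.
\end{proof}

The last preliminary is the form of dimension conservation that we will use.

\begin{lem}\label{lem:conservation}
Let $X=(X^1,\dots,X^\nu)$ be a bounded real vector variable and let $C$ be a variable, such that the entropies below exist. There are measurable functions $\alpha_e$ with values in $[0,1]$ such that, for almost every $p>0$, we have $\sum_e\alpha_e(p)=\frac{d}{dp}H(X_p\mid C)$ and
\[
H(X^e_{p+w}\mid X^{<e}_{p+h},X_p,C)\ge\alpha_e(p)w-o(h)
\]
as $h\to0$, uniformly for $0\le w\le h$.
\end{lem}

\begin{proof}
For an interval $T=[p,p']$ put $f_e(T)=H(X^{\le e}_{p'}\mid X_p,C)$. Then $f_0=0$ and $0\le f_e(T)-f_{e-1}(T)\le|T|$. By the chain rule, $f_e$ is superadditive over adjacent intervals. Let $\bar f_e(T)$ be the infimum of $\sum f_e(T')$ over finite partitions of $T$. Refining a partition does not increase this sum, so $\bar f_e$ is additive. It is therefore the increment of a Lipschitz function, whose derivative we call $c_e$.

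The difference $f_e-\bar f_e$ is nonnegative and superadditive, and its sums over suitable partitions of a bounded interval are arbitrarily small. Consider the set of $p$ for which $(f_e-\bar f_e)([p,p+h])>\ve h$ for arbitrarily small $h$. Vitali's covering theorem, applied inside the intervals of such a partition, shows that this set is null. So for almost every $p$,
\[
f_e(T)=c_e(p)|T|+o(h)\qquad\text{for all }T\subseteq[p,p+h].
\]
Put $\alpha_e=c_e-c_{e-1}$. These lie in $[0,1]$, and their sum is $c_\nu=\frac{d}{dp}H(X_p\mid C)$. Finally, the entropy in the statement is at least
\[
f_e([p,p+w])+f_{e-1}([p+w,p+h])-f_{e-1}([p,p+h])=\alpha_e(p)w+o(h).\qedhere
\]
\end{proof}

\section{Incidences and local information}

We write $k$-planes as graphs of affine maps $M(x)=b+Dx$ from $\R^k$ to $\R^m$, and we identify $M$ with $(b,D)$. The $i$th row is $M^i=(b^i,D^i)$, and $D^{il}$ is the $l$th entry of $D^i$.

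\subsection{Configurations and boxes}

Fix $R>1$. An \emph{$s$-configuration} is a sequence of finite sets $\Omega_N$ of pairs $(M,x)$, lying in a fixed bounded set, with $x=x_R$ and $\log\#\Omega_N=O(N)$, that satisfies two conditions.
\begin{enumerate}
\item[(C1)] The variables with rational parameters that occur in this section, and all finite tuples of them, are uniform, and their entropies exist.
\item[(C2)] The function $\xi(q)=H(x_q\mid M)$ satisfies $\xi(q)\ge sq$ for $0\le q\le R$.
\end{enumerate}
The variables in (C1) are $M$, $x$, truncations of their entries, the boxes defined below, and the rescaled variables in the proof of Lemma \ref{lem:geometric}. They are countably many explicit functions of $(M,x)$ and $N$, so Lemma \ref{lem:uniform} can be used to arrange (C1). We put $\sigma=\xi'$, which exists and lies in $[0,k]$ almost everywhere.

For $p,q\ge0$ define the \emph{box}
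\[
W^i(p,q)=\big(M^i_p,\;x_q,\;M^i(x_q)_{p+q}\big),\qquad W(p,q)=(W^1(p,q),\dots,W^m(p,q)).
\]
It records the piece of the plane over a cube of side $2^{-qN}$, to within $2^{-(p+q)N}$. We call $p+q$ its \emph{level}. The box $W(p,0)$ is equivalent to the plane at precision $p$, and $W(0,q)$ is equivalent to the point $(x,M(x))$ at precision $q$.

\begin{lem}\label{lem:boxes}
If $q\le q_0$ and $p+q\le p_0+q_0$, then $W^i(p,q)$ is determined by $W^i(p_0,q_0)$ and $D^i_p$. Joint entropies of boxes, truncations and $M$ are Lipschitz functions of the parameters.
\end{lem}

\begin{proof}
The identity $M^i(x_q)=M^i(x_{q_0})-D^i(x_{q_0}-x_q)$ gives $M^i(x_q)$ at precision $p+q$. Then $b^i=M^i(x_q)-D^ix_q$ gives $b^i$ at precision $p$. In particular, a box determines the boxes with smaller parameters. The same identity shows that increasing $p$ and $q$ by at most $\ve$ splits each value of a box into $2^{O(\ve N+1)}$ values.
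\end{proof}

Since $W(p,q)$ contains $x_q$ and is a function of $(M,x_q)$, the Lipschitz function
\[
J(p,q)=I(W(p,q);M)=H(W(p,q))-\xi(q)
\]
is nondecreasing in each variable. It interpolates between the size of the family of planes, $J(1,0)=H(M_1)$, and the quantity $J(0,R)$, which is controlled by the size of their union.

Inside a box, we measure the information that the point carries about one row of the plane. For $h>0$ put
\begin{align*}
V_i(p,q,h)&=\big(W(p,q),\,W^1(p+h,q),\dots,W^{i-1}(p+h,q)\big),\\
L_i(p,q,h)&=I\big(W^i(p+h,q);\,W^i(p,q+h)\mid V_i(p,q,h)\big),\\
B_i(p,q)&=\liminf_{h\to0}L_i(p,q,h)/h.
\end{align*}
The functions $B_i$ are nonnegative, bounded and Borel.

\subsection{Adding local information}

For a nested sequence of boxes, the next lemma would follow from the chain rule. Its point is that the boxes can be chosen freely.

\begin{lem}\label{lem:levels}
Let $\Lambda\subseteq[0,R]$ and $\mathcal R\subseteq[0,R-h]$ be $h$-separated sets with $0\in\Lambda$. For each $r\in\mathcal R$ and $1\le i\le m$, choose $p(r,i)\in\Lambda\cap[0,r]$. Then
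\[
\sum_{r\in\mathcal R}\sum_{i=1}^mL_i\big(p(r,i),\,r-p(r,i),\,h\big)\le J(0,R).
\]
\end{lem}

\begin{proof}
We work at a fixed $N$, with $\sI$ in place of $I$ in each term. We allow $(M,x)$ to be any bounded random pair with finitely many values and $x=x_R$. For $0\le i\le m$ let
\[
\cO(r,i)=\big(x,\ (M^e(x)_{r+h})_{e\le i},\ (M^e(x)_r)_{e>i}\big).
\]
Order the pairs $(r,i)$, $1\le i\le m$, lexicographically. We show by induction that the sum of the terms up to and including $(r,i)$ is at most $\sI(M;\cO(r,i))+O(1)$. Since $\cO(r,i)$ is a function of $W(0,R)$, dividing by $N$ then proves the lemma.

Put $p=p(r,i)$, $q=r-p$, $V=V_i(p,q,h)$ and $\cO=\cO(r,i)$. Given $(M,x)$, draw $M'$ from the conditional law of $M$ given $V$. The variable $V$ contains $x_q$ and is a function of $(M,x_q)$. Hence $(M',x_q)$ has the same law as $(M,x_q)$ and produces the same value of $V$. Since $\cO$ contains $x$, the chain rule gives
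\begin{align*}
\sI(M;\cO)&=\sI(V;\cO)+\sI(M;\cO\mid V)-\sH(V\mid M),\\
\sI(M';\cO)&=\sI(V;\cO)-\sH(V\mid M').
\end{align*}
The last terms of the two lines are equal, so
\begin{equation}\label{eq:copy}
\sI(M;\cO)=\sI(M';\cO)+\sI(M;\cO\mid V).
\end{equation}
Now $W^i(p+h,q)$ is a function of $(M,V)$, and $W^i(p,q+h)$ is determined by $(\cO,V)$ by Lemma \ref{lem:boxes}. So $\sI(M;\cO\mid V)$ is at least the term indexed by $(r,i)$, minus $O(1)$.

We claim that every earlier term changes by $O(1)$ when $(M,x)$ is replaced by $(M',x)$. Put $(p_e,r_e)=(p+h,r+h)$ for $e<i$, and $(p_e,r_e)=(p,r)$ for $e\ge i$. Because $M$ and $M'$ produce the same $V$, their $e$th rows agree at precision $p_e$, and for all $q^*\ge0$,
\begin{equation}\label{eq:close}
|M'^e(x_{q^*})-M^e(x_{q^*})|=O\big(2^{-r_eN}+2^{-(p_e+q^*)N}\big).
\end{equation}
Thus the old and new versions of $W^e(p^*,q^*)$ are equivalent whenever $p^*\le p_e$ and $p^*+q^*\le r_e$. Consider an earlier pair $(r',i')$, with parameters $p'$ and $q'=r'-p'$. There are two cases.
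\begin{itemize}
\item If $p'+h\le p$, or if $(p',r')=(p,r)$, then every box in the corresponding term satisfies these two inequalities. Here we use that either $r'+h\le r$, or $r'=r$ and $i'<i$.
\item Otherwise the separation of $\Lambda$ and $\mathcal R$ gives $q'+h\le q$. Every box in the term is then a function of $(M,x_q)$, whose law is unchanged.
\end{itemize}
This proves the claim.

By \eqref{eq:close} with $q^*=R$, the variable $\cO$ determines the version of $\cO(r,i-1)$ built from $(M',x)$. That in turn determines the corresponding variable for the preceding pair, if there is one. The induction hypothesis for $(M',x)$ therefore bounds the sum of the earlier terms by $\sI(M';\cO)+O(1)$. Together with \eqref{eq:copy}, this completes the induction.
\end{proof}

\begin{cor}\label{cor:g}
There are measurable functions $g_1,\dots,g_m\ge0$ on $[0,R]$ such that
\[
\sum_{i=1}^m\int_0^Rg_i\le J(0,R)
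\qquad\text{and}\qquad B_i(p,r-p)\le g_i(r)
\]
for almost every $(p,r)$ with $0<p<r<R$.
\end{cor}

\begin{proof}
Fix a finite set $\Lambda\ni0$. For small $h$, apply Lemma \ref{lem:levels} to the levels $\mathcal R=(r_0+h\Z)\cap[0,R-h]$, with the best choice of each $p(r,i)$. Averaging over $r_0\in[0,h]$ and using Fatou's lemma, we get
\[
\sum_{i=1}^m\int_0^R\sup_{p\in\Lambda,\ p\le r}B_i(p,r-p)\,dr\le J(0,R).
\]
By monotone convergence this also holds for countable $\Lambda$. Taking the union of a maximizing sequence, we find a countable $\Lambda$ for which the left side is largest. Let $g_i$ be the corresponding integrands. Adding any single $p$ to $\Lambda$ cannot increase their integrals, so $B_i(p,r-p)\le g_i(r)$ for almost every $r>p$. Now apply Fubini's theorem.
\end{proof}

\subsection{The geometric lemma}

In the next lemma, $\alpha_i(p,r)$ should be thought of as the dimension, near precision $p$, of the $i$th rows of the slopes that are compatible with a box of level $r$. Part (ii) says that this dimension is small unless the local information in that row grows at the full rate $1$.

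\begin{lem}\label{lem:geometric}
There are a null set $\cN\subseteq(0,\infty)$ and measurable functions $\alpha_i(p,r)\in[0,k]$, defined for $0<p<r$, with the following properties.
\begin{enumerate}
\item[(i)] For almost every $(p,q)$,
\[
\partial_qJ(p,q)\ge\sum_iB_i(p,q),\qquad
\partial_pJ(p,q)\le\partial_qJ(p,q)+\sum_i\alpha_i(p,p+q).
\]
\item[(ii)] If $p,q>0$ lie outside $\cN$, $r\ge p+q$, and $B_i(p,q)\le\lambda<1$, then
\begin{gather}
\alpha_i(p,r)\le k-\sigma(q),\label{eq:first}\\
\min\{\alpha_i(p,r)-(k-j),\lambda\}\le\lambda\,(j-\sigma(q)).\label{eq:second}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
For each box $Y=W(p_0,q_0)$ with rational parameters, apply Lemma \ref{lem:conservation} to the entries of $D$ in lexicographic order, with $C=Y$. This gives functions $\alpha^Y_{il}$. Apply it also to the coordinates of $x$ in reverse order, with $C=M$. This gives functions $\sigma_l$ with $\sum_l\sigma_l=\sigma$. Let $\cN$ be the union of all the exceptional sets, and define
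\[
\alpha_i(p,r)=\sup\Big\{\sum_l\alpha^Y_{il}(p):\ p_0<p,\ p_0+q_0>r\Big\}.
\]
This is nonincreasing in $r$.

\medskip
\noindent\textit{Proof of (i):} Put $L=I(W(p+h,q);W(p,q+h)\mid W(p,q))$. The chain rule over the rows gives $L\ge\sum_iL_i(p,q,h)$. Since $W(p+h,q)$ is a function of $M$ and $W(p,q)$,
\[
J(p,q+h)-J(p,q)=I(W(p,q+h);M\mid W(p,q))\ge L.
\]
This proves the first inequality. By Lemma \ref{lem:boxes},
\[
J(p+h,q)-J(p,q)=H(W(p+h,q)\mid W(p,q))=L+H(D_{p+h}\mid W(p,q+h)).
\]
Given $r\in(p,p+q)$, choose $Y$ with $p_0<p$, $q_0<q$ and $p_0+q_0>r$. Then $W(p,q+h)$ determines $(D_p,Y)$. For $p\notin\cN$, the last entropy is therefore at most
\[
H(D_{p+h}\mid D_p,Y)\le h\sum_i\alpha_i(p,r)+o(h).
\]
Let $h\to0$ and then $r\uparrow p+q$. For fixed $p$, the monotone functions $\alpha_i(p,\cdot)$ have only countably many discontinuities, so the second inequality follows.

\medskip
\noindent\textit{Proof of (ii):} Fix $Y$ with $p_0<p$ and $p_0+q_0>p+q$. We claim that
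\begin{equation}\label{eq:slice}
B_i(p,q)\ge\min\{1,\alpha^Y_{il}(p)+\sigma_l(q)\}
\qquad\text{if }\alpha^Y_{il}(p)>0\text{ and }\sigma_l(q)>0.
\end{equation}
Let $h\to0$ along a sequence realizing $B_i(p,q)$. For each $h$, move $p$, $q$ and $h$ by at most $h^2$ to make them rational. This changes $L_i$, and the entropies in Lemma \ref{lem:conservation}, by $o(h)$. Rescale the box by setting
\begin{gather*}
\tilde x=2^{\lfloor qN\rfloor}(x-x_q),\qquad
\tilde D=2^{\lfloor pN\rfloor}(D-D_p),\\
\tilde b=2^{\lfloor pN\rfloor+\lfloor qN\rfloor}\big(M(x_q)-M(x_q)_{p+q}\big),\qquad
\tilde y=\tilde b+\tilde D\tilde x.
\end{gather*}
The entries of $\tilde x$, $\tilde D$ and $\tilde b$ lie in $[0,1)$. Given $W(p,q)$, the box $W^i(p+h,q)$ is equivalent to $(\tilde b^i,\tilde D^i)_h$, and $W^i(p,q+h)$ is equivalent to $(\tilde x,\tilde y^i)_h$. Put
\begin{gather*}
C=\big(V_i(p,q,h),\ (\tilde D^{il'}_h)_{l'<l},\ (\tilde x^{l'}_h)_{l'>l}\big),\\
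\ell=2^{-k}\Big(\tilde D^{il},\ \tilde b^i+\sum_{l'>l}\tilde D^{il'}\tilde x^{l'}\Big),\qquad
\zeta=\Big(\tilde x^l,\ 2^{-k}\Big(\tilde y^i-\sum_{l'<l}\tilde D^{il'}\tilde x^{l'}\Big)\Big).
\end{gather*}
Then $\ell,\zeta\in[0,1)^2$, and the point $\zeta$ lies on the line $\ell$. Each variable added to $V_i$ in $C$ is determined by one of the two boxes whose mutual information defines $L_i$. Given $C$, the first of these boxes determines $\ell_h$ and the second determines $\zeta_h$. Hence
\[
L_i(p,q,h)\ge I(\ell_h;\zeta_h\mid C).
\]
For small $h$ we have $p+q+h<p_0+q_0$ and $q+h<q_0$. By Lemma \ref{lem:boxes}, the pair $(\zeta_h,C)$ is then determined by $(D^{<il}_{p+h},D_p,Y)$, where $D^{<il}$ denotes the entries preceding $D^{il}$. Also, $(\ell_h,C)$ is determined by $(x^{>l}_{q+h},x_q,M)$. So for $0\le w\le h$,
\begin{align*}
H(\ell_w\mid\zeta_h,C)&\ge H(D^{il}_{p+w}\mid D^{<il}_{p+h},D_p,Y)\ge\alpha^Y_{il}w-o(h),\\
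H(\zeta_w\mid\ell_h,C)&\ge H(x^l_{q+w}\mid x^{>l}_{q+h},x_q,M)\ge\sigma_lw-o(h),
\end{align*}
with $\alpha^Y_{il}$ and $\sigma_l$ evaluated at the original $p$ and $q$. Lemma \ref{lem:planar} now gives \eqref{eq:slice}.

Suppose that $B_i(p,q)\le\lambda<1$, and let $e$ be the number of indices $l$ with $\sigma_l(q)>0$. Then $e\ge\sigma(q)$. For each of these indices, \eqref{eq:slice} gives $\alpha^Y_{il}\le\max\{0,\lambda-\sigma_l\}\le\lambda(1-\sigma_l)$. Summing over all $l$ and taking the supremum over $Y$, we obtain
\[
\alpha_i(p,r)\le k-e+\lambda(e-\sigma(q)).
\]
This implies \eqref{eq:first}. If $e\ge j$, the right side is at most $k-j+\lambda(j-\sigma(q))$, which gives \eqref{eq:second}. If $e<j$, then $j-\sigma(q)\ge1$ and \eqref{eq:second} is trivial.
\end{proof}

\section{The packing dimension of unions of $k$-planes}

Theorem \ref{thm:main} rests on the following comparison between two scales.

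\begin{prop}\label{prop:twoScales}
Let $d\ge0$ be an integer, $0<\beta<1$, $\gamma=s/(k+1)$ and $R=1/(1-\gamma\beta)$. If an $s$-configuration satisfies $J(0,R)\le(d+\beta)R$, then
\[
\frac{H(M_1)-(k-j)m}{j+1}\le d+\frac{(1-\gamma)\beta}{1-\gamma\beta}=G_\gamma^{-1}(d+\beta).
\]
\end{prop}

\subsection{Proof of the main theorem assuming Proposition \ref{prop:twoScales}}

We recall the statement.

\begin{T1}
If $\dim_P\cP=t>0$, $\tau\ge0$, and $\dim_H(F\cap P)\ge s$ for all $P\in\cP$, then $\dim_PF\ge s+G_{s/(k+1)}(\tau)$.
\end{T1}

\begin{proof}
We may assume $\tau>0$. Choose $s'\in(j-1,s)$ and $t'<t$ with
\[
\tau'=\frac{t'-(k-j)m}{j+1}>0.
\]
Let $u>\dim_PF-s'$ be a non-integer, and write $u=d+\beta$ with $0<\beta<1$. Define $R$ as in Proposition \ref{prop:twoScales}, with $s'$ in place of $s$.

By the characterization of packing dimension through upper box dimension \cite[Chapter 3]{Falconer}, $F$ is covered by countably many compact sets of upper box dimension less than $s'+u$. Each $P\in\cP$ meets one of them in a set of Hausdorff dimension greater than $s'$. Packing dimension is countably stable, so after permuting coordinates we can find one such compact set $F_0$, a constant $c>0$, and a bounded set $\mathcal M$ of affine maps, such that $\dim_P\mathcal M>t'$ and
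\[
\mathcal H^{s'}_\infty\{x:(x,M(x))\in F_0\}\ge c\qquad(M\in\mathcal M).
\]
For infinitely many $N$, we can choose $\lceil2^{t'N}\rceil$ maps in $\mathcal M$ that are distinct at precision $1$.

Put $\delta=2^{-\lfloor RN\rfloor}$. For each chosen $M$, take a maximal family of dyadic $\delta$-cubes meeting $\{x:(x,M(x))\in F_0\}$, subject to having at most $\lceil(\Delta/\delta)^{s'}\rceil$ members in each dyadic cube of side $\Delta\in[\delta,1]$. By maximality, the cubes in which this bound is attained cover the set. So the family has cardinality comparable to $\delta^{-s'}$. Let $\Omega_N$ consist of the pairs $(M,x)$ where $x$ is the lower corner of one of these cubes, and apply Lemma \ref{lem:uniform} to arrange (C1).

We have $H(M,x)=t'+s'R$, while $H(M)\le t'$ and $H(x\mid M)\le s'R$. Both inequalities are therefore equalities, and $H(M_1)=t'$. Since $H(x\mid M,x_q)\le s'(R-q)$, condition (C2) holds for $s'$. Every point $(x,M(x))$ lies within $O(\delta)$ of $F_0$, so
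\[
J(0,R)=H(W(0,R))-s'R\le uR.
\]
Proposition \ref{prop:twoScales} gives $u\ge G_{s'/(k+1)}(\tau')$. Let $u\downarrow\dim_PF-s'$, and then let $s'\uparrow s$ and $t'\uparrow t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:twoScales}}

We first describe the plan. We join a point near $(1,0)$ to a point near $(0,R)$ by a path, and bound the decrease of $J$ along it by a sum of costs, one for each row. A row can be expensive only if $g_i\ge1$ on many levels. Corollary \ref{cor:g} limits how often this happens, and convexity identifies the worst way to distribute these levels among the rows. The treatment of the low levels in Step 3 is modeled on the classical gap-counting arguments for the Schnirelmann density of a sumset.

\medskip
\noindent\textit{Step 1: the path.} Put
\[
z=R-1=\gamma\beta R,\qquad \theta(q)=\min\Big\{z,\frac{\xi(q)}{k+1}\Big\},\qquad v=\theta'.
\]
Almost everywhere, $v=\sigma/(k+1)$ where $\theta<z$, and $v=0$ where $\theta=z$. By (C2),
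\begin{equation}\label{eq:climb}
\theta(q)\ge\min\{z,\gamma q\}\qquad(0\le q\le R).
\end{equation}
Take $p_1<1$ so close to $1$ that $r_1=p_1+z$ exceeds $\beta R$. Then $\theta(r_1)=z$, so the path
\[
q\longmapsto(p_1+\theta(q)-q,\;q),\qquad0\le q\le r_1,
\]
runs from $(p_1,0)$ to $(0,r_1)$. Its level $p_1+\theta(q)$ is nondecreasing. Its first coordinate decreases at rate $1-v\ge1/(k+1)$, so we can write the path as $q=Q(p)$ with $Q$ bi-Lipschitz on $[0,p_1]$.

By Fubini's theorem, for almost every choice of $p_1$, the following hold at almost every point of the path: $J$ is differentiable, Lemma \ref{lem:geometric}(i) applies, and $p,q\notin\cN$. Fix such a $p_1$ and define
\[
c_i(p)=\alpha_i(p,p+q)-\frac{v(q)}{1-v(q)}B_i(p,q),\qquad q=Q(p).
\]
Along the path,
\[
\frac{dJ}{dq}=\partial_qJ-(1-v)\partial_pJ\ge v\,\partial_qJ-(1-v)\sum_i\alpha_i\ge-(1-v)\sum_ic_i.
\]
Integrating, and using that $J(0,\cdot)$ is nondecreasing, we find
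\begin{equation}\label{eq:path}
J(p_1,0)\le J(0,R)+\sum_{i=1}^m\int_0^{p_1}c_i(p)\,dp.
\end{equation}
We also note that almost everywhere on the path,
\begin{equation}\label{eq:cost}
(1-v)c_i\le k(1-v)-v.
\end{equation}
This is clear if $v=0$ or $B_i\ge1$. Otherwise $v=\sigma/(k+1)$, the right side equals $k-\sigma$, and \eqref{eq:first} applies.

Define
\[
\chi(y)=jy-(j+1)\min\{\gamma y,z\}\qquad(y\ge0).
\]
This function is convex, $\chi(0)=0$, and its slope is at least $j-(j+1)\gamma\ge j-s\ge0$. Fix a row $i$, and put $g=\min\{g_i,1\}$ and $\omega=c_i-(k-j)$. In Steps 2--4 we prove that
\begin{equation}\label{eq:row}
\int_0^{p_1}\omega\le\chi\Big(\int_0^{r_1}g\Big).
\end{equation}

\medskip
\noindent\textit{Step 2: deficient levels.} Call $r\in(0,r_1)$ \emph{deficient} if $g(r)<1$ and, for almost every $p<r$, we have $B_i(p,r-p)\le g(r)$. By Corollary \ref{cor:g}, almost every $r$ with $g(r)<1$ is deficient. Let $E$ be the closure of the set of deficient levels, together with $0$. Then $g=1$ almost everywhere on $[0,r_1]\setminus E$. We claim that
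\begin{equation}\label{eq:gap}
\int_{p'}^{\min\{r,p_1\}}c_i\le(k-s)(r-p')\qquad\big(r\in E,\ 0\le p'\le\min\{r,p_1\}\big).
\end{equation}

By continuity we may assume that $r$ is deficient. Put $\tilde Q(p)=\min\{Q(p),r-p\}$. Where $Q(p)<r-p$, the path is below level $r_1$, so $\theta<z$ and \eqref{eq:cost} reads $c_i(p)\le(k-\sigma(Q(p)))|Q'(p)|$. Where $Q(p)\ge r-p$, inequality \eqref{eq:first} with $q=r-p$ gives
\[
c_i(p)\le\alpha_i(p,p+Q(p))\le k-\sigma(r-p).
\]
Thus $c_i\le(k-\sigma(\tilde Q))|\tilde Q'|$ almost everywhere. Changing variables and using (C2), we bound the integral in \eqref{eq:gap} by
\[
\int_0^{\tilde Q(p')}(k-\sigma)\le(k-s)\tilde Q(p')\le(k-s)(r-p').
\]

\medskip
\noindent\textit{Step 3: the low levels.} Let $p_2=\max(E\cap[0,p_1])$. We show that
\begin{equation}\label{eq:low}
\int_0^{p_2}\omega\le(j-s)\int_0^{p_2}g.
\end{equation}
Each component of $[0,p_2]\setminus E$ has its right endpoint in $E$, and $g=1$ almost everywhere on it. So \eqref{eq:gap} gives the required bound on each component. It remains to check that $\omega(r)\le(j-s)g(r)$ for almost every $r\in E\cap(0,p_2)$. We may assume that $r$ is a Lebesgue point of $\omega$.

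If $g(r)=1$, this follows by letting $p'\uparrow r$ in \eqref{eq:gap}. Otherwise we may assume that $r$ is deficient. Take $\lambda\in(g(r),1)$. The path never goes below level $p_1\ge r$, so \eqref{eq:second} gives
\[
\min\{\omega(p),\lambda\}\le\lambda(j-\sigma(r-p))\qquad\text{for almost every }p<r.
\]
Average over $[r-\ve,r]$, use (C2), and let $\ve\to0$. The result is $\min\{\omega(r),\lambda\}\le\lambda(j-s)$. Since $j-s<1$, this means that $\omega(r)\le\lambda(j-s)$. Letting $\lambda\downarrow g(r)$ finishes the proof of \eqref{eq:low}.

\medskip
\noindent\textit{Step 4: the last interval.} If $p_2=p_1$, then \eqref{eq:low} already implies \eqref{eq:row}. Suppose that $p_2<p_1$. Let $r_2$ be the least element of $E\cup\{r_1\}$ that is greater than $p_1$, and put
\[
w=p_1-p_2,\qquad z'=r_2-p_1,\qquad y=w+z'.
\]
Then $g=1$ almost everywhere on $(p_2,r_2)$, an interval of length $y$. We claim that
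\begin{equation}\label{eq:high}
\int_{p_2}^{p_1}\omega\le\chi(y).
\end{equation}

Put $z_0=\min\{z,\gamma w/(1-\gamma)\}$, and note that $\min\{\gamma(w+z_0),z\}=z_0$. The number $\theta_2=\theta(Q(p_2))$ satisfies $Q(p_2)=w+\theta_2$, so \eqref{eq:climb} gives $\theta_2\ge z_0$. Integrating \eqref{eq:cost} over $0\le q\le Q(p_2)$, we get
\[
\int_{p_2}^{p_1}\omega\le jw-\theta_2\le jw-z_0=\chi(w+z_0).
\]
This proves \eqref{eq:high} if $z'\ge z_0$. If instead $z'<z_0$, then $r_2<r_1$, so $r_2\in E$; moreover $z'<\gamma y$. By \eqref{eq:gap} and the identity $s=(k+1)\gamma$,
\begin{align*}
\int_{p_2}^{p_1}\omega&\le(k-s)y-(k-j)w=(j-s)y+(k-j)z'\\
&\le\big(j-(j+1)\gamma\big)y\le\chi(y).
\end{align*}
So \eqref{eq:high} holds in both cases. Since the slope of $\chi$ is at least $j-s$, adding \eqref{eq:low} and \eqref{eq:high} gives \eqref{eq:row}.

\medskip
\noindent\textit{Step 5: summing the rows.} The numbers $y_i=\int_0^{r_1}\min\{g_i,1\}$ lie in $[0,R]$. By Corollary \ref{cor:g}, their sum is at most $(d+\beta)R$. As $\chi$ is convex, moving mass from a smaller $y_i$ to a larger one does not decrease $\sum_i\chi(y_i)$. As $\chi$ is also nondecreasing with $\chi(0)=0$, it follows that
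\[
\sum_i\chi(y_i)\le d\chi(R)+\chi(\beta R).
\]
Combine this with \eqref{eq:path} and \eqref{eq:row}, and let $p_1\to1$. We obtain
\begin{align*}
H(M_1)-(k-j)m&\le d\big(R+\chi(R)\big)+\beta R+\chi(\beta R)\\
&=(j+1)\big(d+(1-\gamma)\beta R\big),
\end{align*}
where we used $R-z=1$ and $z=\gamma\beta R$. This is the desired inequality.\qed

\section{Sharpness and further examples}

Both constructions use the same set of digits. Fix $0<a<1$ and integers $N_\nu$ with $N_0$ large and $N_{\nu+1}\ge N_\nu^3$. Let $K\subseteq[0,1]$ consist of the numbers with a binary expansion that vanishes outside the positions in $\bigcup_\nu((1-a)N_\nu,N_\nu]$. Every nonempty relatively open subset of the compact set $K^e\times[0,1]^{e'}$ has upper box dimension $ea+e'$. Hence this is also its packing dimension \cite[Chapter 3]{Falconer}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Write $\tau=d+a$ with $d$ an integer and $0\le a<1$. Let $\cP$ consist of the graphs of the following maps $M=(b,D)$. The last $k-j$ columns of $D$ have arbitrary entries in $[0,1]$. The other $j+1$ entries of the row $M^i$ are
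\begin{itemize}
\item arbitrary elements of $[0,1]$ if $i\le d$;
\item arbitrary elements of $K$ if $a>0$ and $i=d+1$;
\item zero otherwise.
\end{itemize}
Then $\dim_P\cP=(k-j)m+(j+1)(d+a)=t$. Let $X\subseteq\R^j\times\{0\}^{k-j}$ be a compact set whose Hausdorff and box dimensions both equal $s$, and let $P'$ be the graph of $M$ over $X$.

We cover $F$ by cubes of side $2^{-r}$. The coordinates $x$ and $M^1(x),\dots,M^d(x)$ contribute a factor $2^{(s+d)r+o(r)}$, which settles the case $a=0$. Suppose that $a>0$. Let $(1-a)N_\nu\le r<(1-a)N_{\nu+1}$, write $N=N_\nu$, and fix $x$ to within $2^{-r}$.

The $j+1$ relevant entries of $M^{d+1}$ have $2^{o(N)}$ possible strings of digits up to position $(1-a)N$. Each string confines $M^{d+1}(x)$ to an interval of length $O(2^{-(1-a)N})$. On the other hand, these entries have at most $2^{(j+1)aN+o(N)}$ strings of digits up to position $r$. So the values of $M^{d+1}(x)$ are covered by
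\[
2^{\min\{r-(1-a)N,\ (j+1)aN\}+o(N)}
\]
intervals of length $2^{-r}$. The ratio of the minimum to $r$ is largest at $r=(1+ja)N$, where it equals $(j+1)a/(1+ja)=G_{j/(j+1)}(a)$. Thus the upper box dimension of $F$ is at most $s+G_{j/(j+1)}(\tau)$.

If $s=k$, apply this with $X=[-T,T]^k$ for $T=1,2,\dots$ and use countable stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $s=k$ we have $j=k$ and $\tau=d+\eta/(k+1)$. The bounds in Theorems \ref{thm:main} and \ref{thm:example} then both equal
\[
k+G_{k/(k+1)}(\tau)=k+d+\frac{(k+1)\eta}{k\eta+k+1}.\qedhere
\]
\end{proof}

In the final example, the subsets of the lines gain their digits early and then pause. This postpones the scale at which the lines separate.

\begin{proof}[Proof of Proposition \ref{prop:small}]
Put $\ve=s/(s+a)$. For $\nu\ge1$ and $N_{\nu-1}^2\le r\le N_\nu$, let
\[
f(r)=\min\{sN_{\nu-1}^2+(s+a)(r-N_{\nu-1}^2),\ sN_\nu\},
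\]
and let $f(r)=sr$ for all other $r\ge0$. Then $f$ is nondecreasing and $1$-Lipschitz, and $sr\le f(r)\le(s+a)r$. Let $X$ be the set of numbers whose $l$th binary digit is free if $\lfloor f(l)\rfloor>\lfloor f(l-1)\rfloor$ and is zero otherwise. The mass distribution principle gives $\dim_HX\ge s$. There are no free digits between positions $\ve N_\nu+o(N_\nu)$ and $N_\nu$. Define
\[
F=\{(x,b+Dx):x\in X,\ b,D\in K\}.
\]
The corresponding family of lines has packing dimension $2a$.

Let $N=N_\nu$ and $N_{\nu-1}^2\le r\le N^2$. We bound the logarithm of the $2^{-r}$-covering number of $F$, up to an error $o(r)$.
\begin{itemize}
\item If $r\le(1-a)N$, only $2^{o(r)}$ lines are distinguishable, and we get $f(r)\le(s+a)r$.
\item If $(1-a)N\le r\le N$, the count in the proof of Theorem \ref{thm:example} gives $sN+r-(1-a)N\le(s+a)r$.
\item If $N\le r\le2N$, fix $x$ to within $2^{-r}$, and fix the digits of $b$ and $D$ up to position $(1-a)N$. Up to a negligible error, the remaining parts $b'$ and $D'$ are multiples of $2^{-N}$ of size $O(2^{-(1-a)N})$. Also, $x$ is within $2^{-N}$ of a dyadic rational with a fixed denominator $2^{\ve N+o(N)}$. So $b'+D'x$ is within $O(2^{-(2-a)N})$ of one of $2^{(a+\ve)N+o(N)}$ points. We get
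\[
sr+(a+\ve)N+\max\{0,r-(2-a)N\}\le(s+a+\ve)r.
\]
\item If $r\ge2N$, counting the lines gives $sr+2aN\le(s+a)r$.
\end{itemize}
Hence the upper box dimension of $F$ is at most $s+a+\ve$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} uses the covering number of $F$ only at the scale $2^{-RN}$. A bound on packing dimension also restricts how quickly the sets $P'$ can branch at all coarser scales, and this may allow a better bound when $s<k$. In particular, we do not know whether Theorem \ref{thm:example} is optimal for integers $s<k$.
\end{remark}

\end{document}
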